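\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\comp}{\mathrm{comp}}

\title{The Price of Heterogeneity in Fair Delivery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the fair distribution of delivery orders on arbitrary graphs when every agent has her own hub and her own edge lengths. Earlier guarantees for fair delivery assume identical agents. For general submodular chores, no constant approximation of the \emph{minimax share} (MMS) is possible. We determine the best approximation for delivery costs up to a constant factor: it is $\Theta(\min\{w,1+\log\beta\})$, where $w$ is the treewidth of the graph and $\beta$ bounds how much the agents disagree on edge lengths. In terms of treewidth alone, the best factor lies between $w$ and $w+6$. The factor $w+6$ is compatible with \emph{envy-freeness up to one order} (EF1). Without EF1, it can be attained in polynomial time from a tree decomposition. In terms of $\beta$ alone, the best factor lies between $(1-o(1))\ln\beta$ and $(2+o(1))\ln\beta$. We also show that a class of graphs guarantees a constant approximation for all edge lengths if and only if its treewidth is bounded. Finally, we extend the guarantee with EF1 to arbitrary submodular chores that share a branch decomposition of bounded width.
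\end{abstract}

\section{Introduction}

The couriers of a delivery platform, like the volunteers of a meal program, are rarely interchangeable. They set out from different places and use different vehicles. A bridge that is quick by bicycle may be slow by van. A fair division of the work should therefore be judged by what each bundle of orders costs the person who delivers it.

Hosseini, Narang and W\k{a}s~\cite{HNW} introduced a model of fair delivery in which orders are vertices of a graph and a bundle costs the length of a shortest tour through it. They analyzed identical agents on a tree. Among the directions they leave open are MMS approximations on graphs with cycles, agents with different costs, and multiple hubs. Different costs change the nature of the problem. Identical agents can always be given their minimax shares, and the only difficulty is computational. Once the agents disagree, even an approximately fair allocation may fail to exist.

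\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,minimum size=7mm,inner sep=0,fill=black!5,font=\footnotesize}]
\node[v,fill=blue!20] (h) at (0,0) {$h$};
\node[v] (g1) at (2,0.7) {$g_1$};
\node[v] (g2) at (2,-0.7) {$g_2$};
\foreach \a/\y in {11/1.35,12/0.45,21/-0.45,22/-1.35}{
  \node[v] (x\a) at (5,\y) {$\a$};
  \draw (g1)--(x\a); \draw (g2)--(x\a);}
\draw (h)--(g1); \draw (h)--(g2);
\end{tikzpicture}
\caption{A hub, two junctions and four orders.}
\label{fig:ex}
\end{figure}

\begin{example}\label{ex:intro}
Two agents deliver the orders $11,12,21,22$ of Figure~\ref{fig:ex} from the hub $h$. Both roads at $h$ have a large length $L$. For agent~1, the road from order $ab$ to $g_a$ has length $1$. For agent~2, the road from $ab$ to $g_b$ has length $1$. All other lengths are $2L$.

Agent~1 can split the orders by their first digit into two bundles of cost $2L+4$, and agent~2 can do the same by the second digit. Suppose that each agent receives orders from only one of her two bundles. Then agent~1 has no order with some first digit $a$, and agent~2 has none with some second digit $b$, so nobody delivers $ab$. Hence someone pays at least $4L$, nearly twice her minimax share.
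\end{example}

For general submodular chores, this obstruction rules out every constant approximation~\cite{LWZ}. Delivery costs have more structure, since the agents use the same roads and usually agree to some extent on their lengths. We ask how much fairness this structure provides.

\subsection{Technical Contributions}

An instance has \emph{heterogeneity} at most $\beta$ if, after rescaling each agent's lengths, the agents agree on every edge up to a factor $\beta$. Let $\rho(w,\beta)$ be the smallest factor by which the minimax shares can always be approximated on instances of treewidth at most $w$ and heterogeneity at most $\beta$. Let $\rho(G)$ be the corresponding factor over all instances on a given graph $G$. The numbers of agents and orders, and the positions of the hubs, are unrestricted.

\begin{theorem}\label{thm:main}
Let $w\ge1$ be an integer and let $\beta\ge1$.
\begin{itemize}
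\item[a.] $\rho(w,\beta)=\Theta(\min\{w,1+\log\beta\})$. The lower bound holds already on rectangular grids with a common hub.
\item[b.] $w\le\rho(w,\infty)\le w+6$, and the upper bound is met by an EF1 allocation.
\item[c.] $\ln\beta-O(\ln\ln\beta)\le\rho(\infty,\beta)\le2\ln\beta+O(\ln\ln\beta)$ as $\beta\to\infty$.
\item[d.] Every connected graph $G$ with at least two vertices satisfies $\Omega(\log\tw(G))\le\rho(G)\le\tw(G)+6$.
\end{itemize}
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Instances} & \textbf{Upper bound} & \textbf{Lower bound} & \textbf{With EF1}\\
\midrule
Trees & $3$ (Prop.~\ref{prop:tree}) & -- & yes\\
Treewidth $w$ & $w+6$ (Thm.~\ref{thm:ef1}) & $w$ (Prop.~\ref{prop:w}) & yes\\
Heterogeneity $\beta$ & $(2+o(1))\ln\beta$ (Thm.~\ref{thm:beta}) & $(1-o(1))\ln\beta$ (Prop.~\ref{prop:beta}) & open\\
Submodular, width $\kappa$ & $6\kappa+3$ (Thm.~\ref{thm:sub}) & $\lfloor\kappa\rfloor$ (from \cite{LWZ}) & yes\\
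\bottomrule
\end{tabular}
\caption{MMS approximations for heterogeneous agents. The last column says whether the upper bound can be met by an EF1 allocation.}
\label{tab:summary}
\end{table}

\paragraph{Existence.} Table~\ref{tab:summary} lists the bounds. The main tool for treewidth is an ordering of the orders that does not depend on the lengths, the hubs or the number $n$ of agents. However this ordering is cut into $n$ intervals, every agent finds that the average interval costs at most $w+5$ times her minimax share (Lemma~\ref{lem:order}). This reduces fair delivery to fair division of a path.

\paragraph{Characterization.} By part~d, a class of graphs guarantees a constant approximation exactly when its treewidth is bounded (Theorem~\ref{thm:char}). In particular, planarity and bounded degree do not suffice.

\paragraph{Algorithms and the price of heterogeneity.} Treating the agents as identical loses a factor of order $\beta$. We show that on every graph the loss can be made logarithmic in $\beta$. Given a tree decomposition, the bound in part~a is attained by deterministic polynomial-time algorithms (Theorems~\ref{thm:knife} and~\ref{thm:beta}).

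\subsection{Related Work}

The model is due to Hosseini, Narang and W\k{a}s~\cite{HNW}. Hosseini and Schierreich~\cite{HS} study its complexity on weighted trees, again with identical agents. For identical agents on a general graph, computing the minimax share is the min-max multiple traveling salesman problem, which has a $5/2$-approximation by tour splitting~\cite{FHK}. Constant approximations are also known for min-max routing with several depots~\cite{EGKRS} or different speeds~\cite{GMNR}. These routing results assume one common metric.

For additive chores, the minimax share~\cite{Budish,ARSW} can be approximated within $13/11$~\cite{HSH}, and within $1+\varepsilon$ when there are many agents~\cite{LLTWZ}. The closest work to ours is that of Li, Wang and Zhou~\cite{LWZ}. They prove an upper bound of $\min\{n,\lceil\log_2m\rceil\}$ for $m$ subadditive chores, and a nearly matching lower bound for submodular ones. To our knowledge, this was the best guarantee available for heterogeneous delivery costs. Constant factors were known for other special costs, namely bin packing, scheduling~\cite{LWZ} and vertex cover~\cite{WL}.

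We build on several known ideas. Our lower bounds start from the instance of~\cite{LWZ}, in which chores are vectors and each agent cares about one coordinate. We sparsify it and realize it by routes in a grid. The first phase of the algorithm in Section~\ref{sec:price} is a weighted form of their greedy procedure. Attaching uncovered vertices to previously chosen routes is familiar from algorithms for variants of the TSP~\cite{BFMS}. Our ordering is in the spirit of universal TSP tours~\cite{JLNRS}, although those depend on the metric. The algorithm in Section~\ref{sec:compute} is a moving knife in the style of Dubins and Spanier~\cite{DS}. Finally, EF1 allocations into intervals were established for goods in~\cite{BCF,Igarashi}, and we use the version for chores by Bil\`o, Loebl and Vinci~\cite{BLV}; see also Sun and Li~\cite{SL}.

\section{Our Model}

A \emph{delivery instance} consists of agents $[n]$, a connected undirected graph $G=(V,E)$, a set $M\subseteq V$ of $m$ orders, and for each agent $i$ a hub $h_i\in V$ and positive rational edge lengths $\ell_i$. We assume $n,m\ge2$. We write $\dist_i$ for distance under $\ell_i$, and $\ell_i(F)$ for the total length of a subgraph or walk $F$.

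The \emph{cost} $c_i(S)$ of $S\subseteq M$ is the least $\ell_i$-length of a closed walk that contains $h_i$ and $S$. (In~\cite{HNW} this length is halved, which affects none of our statements.) The function $c_i$ is monotone and subadditive, and $c_i(\varnothing)=0$. An \emph{allocation} is a partition $A=(A_1,\dots,A_n)$ of $M$ into possibly empty bundles.

\paragraph{Fairness Concepts.}
\begin{definition}[Minimax share]
The minimax share of agent $i$ is $\MMS_i=\min_A\max_{j\in[n]}c_i(A_j)$, where $A$ ranges over all allocations. An allocation $A$ is \emph{$\alpha$-MMS} if $c_i(A_i)\le\alpha\cdot\MMS_i$ for every $i$.
\end{definition}

\begin{definition}[EF1]
An allocation $A$ is \emph{EF1} if, for all agents $i,j$ with $A_i\ne\varnothing$, some $v\in A_i$ satisfies $c_i(A_i\setminus\{v\})\le c_i(A_j)$.
\end{definition}

Let $r_i=\max_{v\in M}\dist_i(h_i,v)$. Monotonicity and subadditivity give
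\begin{equation}\label{eq:lb}
\max_{v\in M}c_i(\{v\})=2r_i\le\MMS_i
\qquad\text{and}\qquad
c_i(M)\le n\cdot\MMS_i .
\end{equation}

\paragraph{Parameters.} A \emph{tree decomposition} of $G$ is a tree $D$ with a bag $B_p\subseteq V$ at each node $p$, subject to two conditions. For each $v\in V$, the nodes whose bags contain $v$ form a nonempty subtree $Y_v$. For each edge $uv\in E$, the subtree $Y_{uv}=Y_u\cap Y_v$ is nonempty. The width of the decomposition is $\max_p|B_p|-1$, and the \emph{treewidth} $\tw(G)$ is the least possible width.

\begin{definition}[Heterogeneity]
An instance has \emph{heterogeneity at most $\beta$} if there are positive reference lengths $\ell$ and numbers $\sigma_i>0$ such that $\ell(e)\le\sigma_i\ell_i(e)\le\beta\ell(e)$ for every agent $i$ and edge $e$.
\end{definition}

Agents who differ only in their hubs and speeds have heterogeneity $1$. For an instance $I$, let $\rho(I)$ be the least $\alpha$ for which $I$ has an $\alpha$-MMS allocation. The quantities $\rho(w,\beta)$ and $\rho(G)$ are the suprema of $\rho(I)$ over the respective instances.

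\section{Existence of Fair Allocations}\label{sec:exist}

Given an ordering of $M$, an \emph{interval partition} is a partition of $M$ into $n$ possibly empty intervals. We use the following result.

\begin{theorem}[Bil\`o, Loebl and Vinci~\cite{BLV}]\label{thm:blv}
For any ordering of the chores and any monotone costs with $c_i(\varnothing)=0$, there is an EF1 allocation whose bundles are intervals.
\end{theorem}

The theorem does not say where the cuts fall. We therefore look for an ordering in which \emph{every} interval partition is cheap on average.

\begin{lemma}\label{lem:transfer}
Let the costs be monotone and subadditive, with $c_i(\varnothing)=0$. Suppose that $M$ has an ordering in which $\sum_jc_i(S_j)\le\alpha n\cdot\MMS_i$ for every agent $i$ and every interval partition $(S_1,\dots,S_n)$. Then some allocation is EF1 and $(\alpha+1)$-MMS.
\end{lemma}
\begin{proof}
Take the allocation $A$ from Theorem~\ref{thm:blv} and an agent $i$ with $A_i\neq\varnothing$. Some bundle $A_j$ has $c_i(A_j)\le\alpha\cdot\MMS_i$. By EF1, for some $v\in A_i$,
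\[
c_i(A_i)\le c_i(A_i\setminus\{v\})+c_i(\{v\})\le c_i(A_j)+\MMS_i. \qedhere
\]
\end{proof}

On a tree, depth-first search provides such an ordering.

\begin{proposition}\label{prop:tree}
Every delivery instance on a tree has an allocation that is EF1 and $3$-MMS.
\end{proposition}
\begin{proof}
Root $G$ arbitrarily and list $M$ in preorder. Fix an agent $i$ and an interval partition. Let $K_e$ be the set of orders that edge $e$ separates from $h_i$. Then $c_i(S)$ is twice the total length of the edges $e$ with $S\cap K_e\ne\varnothing$.

Each $K_e$ is an interval or the complement of one. Hence at most one element of $K_e$ is immediately preceded by an order outside $K_e$. If $S_j$ meets $K_e$, then either $S_j$ contains that element or the first order $s_j$ of $S_j$ lies in $K_e$. Summing over the edges and using~\eqref{eq:lb},
\[
\sum_jc_i(S_j)\le c_i(M)+\sum_{j:\,S_j\ne\varnothing}c_i(\{s_j\})\le2n\cdot\MMS_i .
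\]
Now apply Lemma~\ref{lem:transfer}.
\end{proof}

With cycles, different agents may use entirely different roads, and a single interval can be very expensive. The next lemma lets us control the total. It says that $n$ subtrees which use each edge at most twice can be completed to a double cover whose total excess is $n-2$.

\begin{lemma}\label{lem:cover}
Let $R_1,\dots,R_n$, with $n\ge2$, be nonempty subtrees of a tree $D$ such that each edge lies in at most two of them. They can be enlarged to subtrees for which there is a function $z:V(D)\to\mathbb Z_{\ge0}$ with $\sum_pz(p)=n-2$ and
\begin{equation}\label{eq:count}
|\{j:R_j\cap Y\ne\varnothing\}|=2+z(Y)\qquad\text{for every nonempty subtree $Y$ of $D$},
\end{equation}
where $z(Y)=\sum_{p\in V(Y)}z(p)$.
\end{lemma}
\begin{proof}
While some edge lies in fewer than two of the subtrees and some $R_j$ contains exactly one of its endpoints, add this edge to $R_j$. The $R_j$ remain subtrees, and each edge still lies in at most two of them.

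We claim that at the end every edge lies in exactly two. For a node or edge $x$, let $J(x)$ be the set of indices of the subtrees containing $x$. If $|J(pq)|\le1$ for an edge $pq$, the stopping condition gives $J(p)=J(q)=J(pq)$. Every edge incident with $p$ or $q$ then also lies in at most one subtree. Since $D$ is connected, repeating the argument shows that all nodes have the same index set, of size at most one. This is impossible with $n\ge2$ nonempty subtrees.

Put $z(p)=|J(p)|-2$. This is nonnegative by the claim, or by $n\geq 2$ if $D$ is a single node. The intersection $R_j\cap Y$ is empty or a tree, so its number of nodes minus its number of edges is $0$ or $1$, respectively. Summing over $j$, the number of subtrees that meet $Y$ is
\[
\sum_{p\in V(Y)}(2+z(p))-2|E(Y)|=2+z(Y).
\]
Taking $Y=D$ gives $\sum_pz(p)=n-2$.
\end{proof}

\paragraph{An upper estimate of the costs.} For each agent $i$ we fix a tree $T_i\subseteq G$ that contains $M$ and satisfies
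\begin{equation}\label{eq:Ti}
\ell_i(T_i)\le c_i(M)\qquad\text{and}\qquad\ell_i(e)\le r_i\quad\text{for all }e\in E(T_i).
\end{equation}
To obtain it, take a minimum spanning tree of the complete graph on $M\cup\{h_i\}$ under $\dist_i$. Its weight is at most $c_i(M)$. A minimum spanning tree also minimizes the longest edge, so comparison with the star at $h_i$ shows that its edges have weight at most $r_i$. Replace each edge by a shortest path in $G$, and let $T_i$ be a spanning tree of the union.

Let $\comp(F)$ be the number of components of a forest $F$, and define
\[
\hat c_i(S)=2\min\bigl\{\ell_i(F)+r_i\cdot\comp(F)\;:\;F\text{ is a subgraph of }T_i\text{ with }S\subseteq V(F)\bigr\}.
\]
This function is monotone, and
\begin{equation}\label{eq:hat}
c_i(S)\le\hat c_i(S),\qquad\hat c_i(S\cup\{v\})\le\hat c_i(S)+2r_i .
\end{equation}
For the first inequality, the agent serves each component of $F$ that meets $S$ by walking to one of its orders, traversing its edges twice, and returning. For the second, add $v$ to $F$ as an isolated vertex if it is not already there.

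\paragraph{The ordering.} Take a tree decomposition $D$ of width $w$ and root it. Assign to each order $v$ a node $\lambda(v)$ of $Y_v$. List the orders according to the preorder of their nodes, breaking ties arbitrarily.

\begin{lemma}\label{lem:order}
For every agent $i$ and every interval partition $(S_1,\dots,S_n)$ of this ordering,
\[
\sum_{j=1}^n\hat c_i(S_j)\le4\ell_i(T_i)+2(w+1)nr_i\le(w+5)n\cdot\MMS_i .
\]
\end{lemma}
\begin{proof}
Let $R_j$ be the smallest subtree of $D$ containing $\lambda(S_j)$, or an arbitrary single node if $S_j=\varnothing$. The orders assigned to nodes below a given edge of $D$ form an interval $K$. The subtree $R_j$ contains this edge only if $S_j$ meets both $K$ and $M\setminus K$. In that case $S_j$ straddles one of the two ends of $K$. Thus each edge lies in at most two of the $R_j$. Enlarge them by Lemma~\ref{lem:cover}, and let $z$ be the resulting function.

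Write $T=T_i$ and $r=r_i$. Let $F_j$ consist of the vertices $v$ of $T$ for which $Y_v$ meets $R_j$ and the edges $e$ of $T$ for which $Y_e$ meets $R_j$. Since $Y_{uv}= Y_u\cap Y_v$, this is a subgraph of $T$. It contains $S_j$. As $F_j$ is a forest,
\begin{equation}\label{eq:forest}
\ell_i(F_j)+r\cdot\comp(F_j)=r|V(F_j)|-\sum_{e\in E(F_j)}(r-\ell_i(e)).
\end{equation}
By~\eqref{eq:count}, a vertex $v$ of $T$ lies in exactly $2+z(Y_v)$ of the forests, and an edge of $T$ lies in at least two. The terms $r-\ell_i(e)$ are nonnegative by~\eqref{eq:Ti}. Moreover,
\[
\sum_{v\in V(T)}z(Y_v)\le\sum_pz(p)|B_p|\le(w+1)(n-2).
\]
Summing~\eqref{eq:forest} over $j$ and using $|V(T)|-|E(T)|=1$, we obtain
\begin{align*}
\frac12\sum_j\hat c_i(S_j)
&\le2r|V(T)|+(w+1)(n-2)r-2\sum_{e\in E(T)}(r-\ell_i(e))\\
&=2\ell_i(T)+2r+(w+1)(n-2)r\\
&\le2\ell_i(T)+(w+1)nr .
\end{align*}
The second inequality of the lemma follows from~\eqref{eq:Ti} and~\eqref{eq:lb}.
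\end{proof}

Since $c_i\le\hat c_i$, Lemmas~\ref{lem:transfer} and~\ref{lem:order} give the main result of this section.

\begin{theorem}\label{thm:ef1}
Every delivery instance on a graph of treewidth at most $w$ has an allocation that is EF1 and $(w+6)$-MMS.
\end{theorem}

\section{Characterizing Networks That Admit Fair Allocations}\label{sec:char}

We now show that the dependence on treewidth is necessary. All instances in this section have a common hub $h$ and $M=V\setminus\{h\}$, as in~\cite{HNW}. They generalize Example~\ref{ex:intro}: each agent sees the graph as a set of lanes that are cheap to follow and expensive to enter.

\begin{definition}[Lane system]
Let $q\le n$. A \emph{lane system} on $G$ consists of maps $\pi_1,\dots,\pi_n:V\to\{0,1,\dots,q\}$ such that, for each $i$:
\begin{itemize}
\item $\pi_i(h)=0$, and every class $\pi_i^{-1}(j)$ is nonempty and connected;
\item every class with $j\ge1$, called a \emph{lane} of agent $i$, is adjacent to class $0$.
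\end{itemize}
A set $X\subseteq[q]^n$ is \emph{$t$-evasive} if, for all sets $J_1,\dots,J_n\subseteq[q]$ of size at most $t$, some $x\in X$ has $x_i\notin J_i$ for all $i$. A lane system is \emph{$t$-evasive} if the vectors $(\pi_1(v),\dots,\pi_n(v))$, $v\in V$, include a $t$-evasive set.
\end{definition}

\begin{lemma}\label{lem:lanes}
Suppose that $G$ has $m+1$ vertices and a $t$-evasive lane system. For every integer $L\ge1$ there is an instance $I$ on $G$ with heterogeneity at most $2L$ and
\[
\rho(I)\ge(t+1)\frac{L}{L+m}.
\]
In particular, if $t\ge1$, heterogeneity $2tm$ suffices for $\rho(I)\ge t$.
\end{lemma}
\begin{proof}
For agent $i$, give length $1$ to edges inside a class of $\pi_i$, length $L$ to edges between class $0$ and a lane, and length $2L$ to edges between two lanes. All lengths lie in $[1,2L]$.

The union of class $0$ and one lane has a spanning tree of length at most $L+m$. The agent can make each lane a bundle and add the orders of class $0$ to one of them. Since $q\le n$, this shows $\MMS_i\le2(L+m)$. On the other hand, a closed walk from $h$ enters and leaves every lane that it visits, and it pays $L$ for each entry and each exit. A bundle meeting $s$ lanes therefore costs at least $2Ls$.

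Given an allocation, let $J_i$ be the set of lanes of agent $i$ that meet $A_i$. If all $|J_i|\le t$, then some order $v$ has $\pi_i(v)\in[q]\setminus J_i$ for all $i$, so $v$ lies in no bundle. Hence some agent pays at least $2L(t+1)$. For the last statement take $L=tm$.
\end{proof}

For $X\subseteq[q]^n$, let $G_X$ be the complete bipartite graph with sides $\{g_1,\dots,g_q\}$ and $\{h\}\cup X$. Its treewidth is at most $q$: use a path of bags, each consisting of $g_1,\dots,g_q$ and one other vertex. The maps
\begin{equation}\label{eq:GX}
\pi_i(h)=0,\qquad\pi_i(g_j)=j,\qquad\pi_i(x)=x_i\quad(x\in X)
\end{equation}
form a lane system on $G_X$, which is $t$-evasive whenever $X$ is.

\begin{proposition}\label{prop:w}
For all $w\geq1$, $n\ge\max\{w,2\}$ and $\varepsilon>0$, there is an instance with $n$ agents and treewidth at most $w$ that has no $(w-\varepsilon)$-MMS allocation.
\end{proposition}
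\begin{proof}
The set $X=[w]^n$ is $(w-1)$-evasive. Apply Lemma~\ref{lem:lanes} to $G_X$ with $L$ large.
\end{proof}

For the remaining lower bounds we need smaller evasive sets.

\begin{lemma}\label{lem:random}
For $t<n$ there is a $t$-evasive set $X\subseteq[n]^n$ with $|X|\le\lceil n^2(1-t/n)^{-n}\rceil$.
\end{lemma}
\begin{proof}
Choose $N=\lceil n^2(1-t/n)^{-n}\rceil$ vectors independently and uniformly. For fixed $J_1,\dots,J_n$, each vector has $x_i\notin J_i$ for all $i$ with probability at least $(1-t/n)^n$. So all $N$ vectors fail with probability at most $e^{-n^2}$. There are at most $2^{n^2}$ choices of the sets $J_i$, and $2^{n^2}e^{-n^2}<1$.
\end{proof}

In a planar graph, the lanes of one agent cannot cross each other. They can, however, shift sideways together, and this lets each agent bring any chosen lane to any chosen order.

\begin{lemma}\label{lem:grid}
For every $t\ge1$, some rectangular grid with $8t+1$ rows and $2^{O(t)}$ columns has a $t$-evasive lane system.
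\end{lemma}
\begin{proof}
Let $n=q=2t$. By Lemma~\ref{lem:random} there is a $t$-evasive set $\{x^1,\dots,x^N\}\subseteq[n]^n$ with $N\le n^22^n$. Take the grid with columns $a\in\{0,\dots,2nN\}$ and rows $b\in\{-2n,\dots,2n\}$, and let $h=(0,0)$.

For each agent $i$, choose integers $s_i(1),\dots,s_i(2nN)$ in $[2,2n]$ such that consecutive terms differ by at most one and $s_i(2nk)=2x^k_i$ for all $k\in[N]$. This is possible because the prescribed positions are $2n$ apart. Set $\pi_i(0,b)=0$, and for $a\ge1$ set
\[
\pi_i(a,b)=\min\Bigl\{n,\ \max\Bigl\{1,\ \Bigl\lceil\frac{b+s_i(a)}2\Bigr\rceil\Bigr\}\Bigr\}.
\]
In column $a\ge1$, lane $j$ occupies an interval of rows that contains $2j-1-s_i(a)$ and $2j-s_i(a)$. Both are rows of the grid. These pairs of rows overlap in consecutive columns, so the lane is connected. It meets column $1$, so it is adjacent to class $0$. Finally, $\pi_i(2nk,0)=x_i^k$ for all $i$ and $k$, so the system is $t$-evasive.
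\end{proof}

To pass from grids to all graphs, we use the polynomial grid-minor theorem of Chekuri and Chuzhoy~\cite{CC}: there is a constant $\delta>0$ such that every graph of treewidth $k$ has a $g\times g$ grid minor with $g=\Omega(k^\delta)$.

\begin{theorem}\label{thm:char}
Every connected graph $G$ with at least two vertices satisfies $\Omega(\log\tw(G))\le\rho(G)\le\tw(G)+6$. Consequently, the following are equivalent for a class of such graphs:
\begin{itemize}
\item[a.] the class has bounded treewidth;
\item[b.] for some constant $\alpha$, every instance on a graph in the class has an $\alpha$-MMS allocation;
\item[c.] for some constant $\alpha$, every such instance has an allocation that is EF1 and $\alpha$-MMS.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:ef1}, it suffices to prove the lower bound on $\rho(G)$. Identical agents give $\rho(G)\ge1$, so we may assume that $\tw(G)$ is large. Then $G$ has the grid $H$ of Lemma~\ref{lem:grid} as a minor, for some $t=\Omega(\log\tw(G))$.

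Since $G$ is connected, the branch sets of this minor can be extended to a partition of $V$ into connected sets. Give each vertex of $G$ the labels $\pi_i$ of the corresponding vertex of $H$, and place the hub in the branch set of the hub of $H$. The classes remain connected, their adjacencies are preserved, and the same label vectors occur. Thus $G$ has a $t$-evasive lane system, and $\rho(G)\ge t$ by Lemma~\ref{lem:lanes}.
\end{proof}

Neither bound can be improved asymptotically as a function of treewidth. The upper bound is matched by Proposition~\ref{prop:w}. The lower bound is matched by the $g\times g$ grid, which has treewidth $g$ and satisfies $\rho(G)=O(\log g)$ by~\cite{LWZ}.

\section{Computing Fair Allocations}\label{sec:compute}

The proof of Theorem~\ref{thm:blv} uses a variant of Sperner's lemma and gives no polynomial-time algorithm. If EF1 is not required, we can replace it by a moving knife. The algorithm never evaluates $c_i$ or $\MMS_i$.

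\paragraph{Algorithm Overview.} Order $M$ as in Lemma~\ref{lem:order}, and give agent $i$ the threshold
\[
\tau_i=\frac{4\ell_i(T_i)}{n}+2(w+2)r_i .
\]
In each of $n$ rounds, every agent $i$ who has not yet been served marks the longest prefix $S$ of the remaining orders with $\hat c_i(S)\le\tau_i$. An agent with the longest marked prefix receives it and leaves.

\begin{theorem}\label{thm:knife}
Given a delivery instance and a tree decomposition of width $w$, a $(w+6)$-MMS allocation can be computed in time polynomial in the size of the input.
\end{theorem}
\begin{proof}
Agent $i$ pays at most $\tau_i$, and $\tau_i\le(w+6)\MMS_i$ by~\eqref{eq:lb} and~\eqref{eq:Ti}. Suppose that some orders remain after round $n$. Let $i$ be the agent served last, let $S_j$ be the interval given away in round $j$, and let $v_j$ be the order following it. Agent $i$ marked a prefix no longer than $S_j$ in round $j$, so $\hat c_i(S_j\cup\{v_j\})>\tau_i$. By~\eqref{eq:hat},
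\[
\sum_j\hat c_i(S_j)>n(\tau_i-2r_i)=4\ell_i(T_i)+2(w+1)nr_i .
\]
Appending the remaining orders to $S_n$ does not decrease the left side and produces an interval partition. This contradicts Lemma~\ref{lem:order}.

The trees $T_i$ are computed in polynomial time. Identity~\eqref{eq:forest} holds for every subgraph of $T_i$, and its edge terms $r_i-\ell_i(e)$ are nonnegative. Hence the minimum defining $\hat c_i(S)$ is attained by an induced subgraph. It is found by dynamic programming on $T_i$ with two states per vertex, recording whether the vertex is used. The minimizing forest also yields a route of length at most $\hat c_i(S)$, as in the proof of~\eqref{eq:hat}.
\end{proof}

\section{Price of Heterogeneity}\label{sec:price}

The instances of Section~\ref{sec:char} force a factor $t$ by using lengths that differ by a factor exponential in $t$. We show that this much disagreement is needed on every graph.

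The idea is to let each agent choose $t$ of her own cheap routes. If the orders are weighted suitably, these routes cover all but an $e^{-t}$ fraction of a common tour, and the missed orders can be reached by short detours. A few agents may be left with too many detours. Their routes are then short in total, so their detours can be shared among everyone.

\begin{lemma}\label{lem:beta}
Suppose that $\ell\le\ell_i\le\beta\ell$ on all edges for every agent $i$. Suppose also that each agent $i$ is given $n$ closed walks through $h_i$, each of $\ell_i$-length at most $u_i$, that together cover $M$. For every integer $t\ge1$, one can compute in polynomial time an allocation $A$ with
\[
c_i(A_i)\le(t+3)\bigl(1+\beta^2e^{-t}\bigr)u_i\qquad\text{for all }i.
\]
\end{lemma}
\begin{proof}
If $t\ge n$, give all orders to one agent. Assume $t<n$. Let $\dist$ denote distance under $\ell$, and let $u=\min_iu_i$. Note that $2r_i\le u_i$ for every $i$.

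Consider an agent with $u_i=u$. Every order is within distance $u/2$ of her hub, so $\dist(v,v')\le u$ for all orders $v,v'$. Concatenating her walks and shortcutting gives a cyclic list $v_1,\dots,v_m$ of $M$. Define the \emph{mass} of $v_k$ as $\dist(v_{k-1},v_k)>0$, where $v_0=v_m$. The total mass is at most $nu$.

\medskip\noindent\textbf{Phase 1.} The agents act in turn. Each agent partitions the unallocated orders among her $n$ walks, assigning each order to a walk that contains it. She takes the $t$ parts of largest mass. This removes at least a $t/n$ fraction of the unallocated mass. The mass left after all agents have acted is at most
\[
(1-t/n)^n\,nu\le e^{-t}nu .
\]

\noindent\textbf{Phase 2.} At least one order has been allocated. Call a maximal cyclic interval of unallocated orders a \emph{run}, and charge it to the owner of the order immediately before it. Let $y_i$ be the total mass charged to agent $i$, so that $\sum_iy_i\le e^{-t}nu$.

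A run can be served by a detour that starts at the preceding order, follows the run along $\ell$-shortest paths, and retraces its steps. The $\ell$-length of this detour is twice the mass of the run. Let $Q_i$ be the closed walk formed by the $t$ chosen walks of agent $i$ and the detours for her runs. Then
\[
\ell_i(Q_i)\le tu_i+2\beta y_i\qquad\text{and}\qquad\ell(Q_i)\le tu_i+2y_i .
\]
If $\beta y_i\le u_i$, agent $i$ receives her runs. Otherwise we call her \emph{overloaded} and leave her runs unallocated. In either case her current bundle costs her at most $(t+2)u_i$. For an overloaded agent,
\begin{equation}\label{eq:over}
\ell(Q_i)+u\le(t+1)u_i+2y_i\le(t+3)\beta y_i .
\end{equation}

\noindent\textbf{Phase 3.} List the remaining orders one overloaded agent at a time, with those charged to $i$ in order of their first visit by $Q_i$. Let $\Lambda$ be the sum of the $\ell$-distances between consecutive orders in this list. Passing from one agent's orders to the next agent's contributes at most $u$. Thus~\eqref{eq:over} gives
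\[
\Lambda\le\sum_{i\text{ overloaded}}\bigl(\ell(Q_i)+u\bigr)\le(t+3)\beta e^{-t}nu .
\]
Place the listed orders on $[0,\Lambda]$ at their cumulative distances, and cut this segment into $n$ equal parts. This divides the list into $n$ possibly empty groups, each lying on a walk of $\ell$-length at most $\Lambda/n$ from its first order to its last. Give the $i$-th group to agent $i$. Her cost grows by at most
\[
2r_i+\frac{\beta\Lambda}{n}\le u_i+(t+3)\beta^2e^{-t}u_i .
\]
All orders are now allocated. Adding $(t+2)u_i$ gives the claimed bound.
\end{proof}

\begin{theorem}\label{thm:beta}
Every delivery instance with heterogeneity at most $\beta$ has an $\alpha$-MMS allocation with
\[
\alpha=2\ln\beta+\ln(2\ln\beta+4)+6 .
\]
An $O(1+\log\beta)$-MMS allocation can be computed in polynomial time, without knowing $\beta$ or the reference lengths.
\end{theorem}
\begin{proof}
Rescaling an agent's lengths does not change which allocations are $\alpha$-MMS, so assume $\ell\le\ell_i\le\beta\ell$. Apply Lemma~\ref{lem:beta} to the walks of each agent's minimax partition, with $u_i=\MMS_i$. Put $b=2\ln\beta+4$ and $t=\lceil2\ln\beta+\ln b\rceil$. Then $\beta^2e^{-t}\le1/b$ and $t+3\le b+\ln b\le2b$. The factor in the lemma is therefore at most $b+\ln b+2=\alpha$.

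For the algorithm, fix an edge $e_0$, rescale so that $\ell_i(e_0)=1$ for all $i$, and use $\min_i\ell_i$ as the reference lengths. If $\ell$ denotes the unknown reference lengths, each rescaled $\ell_i(e)$ is within a factor $\beta$ of $\ell(e)/\ell(e_0)$. So the computable quantity $\beta'=\max_{i,j,e}\ell_i(e)/\ell_j(e)$ is at most $\beta^2$. The algorithm of Frederickson, Hecht and Kim~\cite{FHK}, applied to each agent separately, finds $n$ walks with $u_i\le\frac52\MMS_i$. Apply Lemma~\ref{lem:beta} to these walks as above, with $\beta'$ in place of $\beta$.
\end{proof}

\begin{proposition}\label{prop:beta}
For all large $\beta$, some instance $I$ with a common hub and heterogeneity at most $\beta$ has $\rho(I)\ge\ln\beta-5\ln\ln\beta-O(1)$.
\end{proposition}
\begin{proof}
Let $t\ge2$ and $n=q=t^2$. We have $(1-1/t)^{-t^2}\le e^{t^2/(t-1)}\le e^{t+2}$. Lemma~\ref{lem:random} therefore gives a $t$-evasive set $X$ of size $O(t^4e^t)$. The graph $G_X$ has $O(t^4e^t)$ vertices and the $t$-evasive lane system~\eqref{eq:GX}. By Lemma~\ref{lem:lanes}, it carries an instance with heterogeneity $O(t^5e^t)$ and $\rho(I)\ge t$. Take $t=\lfloor\ln\beta-5\ln\ln\beta-C\rfloor$ for a large constant $C$.
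\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~b follows from Theorem~\ref{thm:ef1} and Proposition~\ref{prop:w}. Part~c follows from Theorem~\ref{thm:beta} and Proposition~\ref{prop:beta}. Part~d is in Theorem~\ref{thm:char}. The upper bound in part~a follows from Theorems~\ref{thm:ef1} and~\ref{thm:beta}.

For the lower bound in part~a, the grid of Lemma~\ref{lem:grid} has treewidth at most $8t+1$ and $2^{O(t)}$ vertices. By Lemma~\ref{lem:lanes}, it carries an instance with heterogeneity $2^{O(t)}$ and $\rho(I)\ge t$. If $\min\{w,\log\beta\}$ exceeds a suitable constant, we can thus take $t=\Omega(\min\{w,\log\beta\})$. Otherwise the bound $\rho(w,\beta)\ge1$, given by identical agents on a path, suffices.
\end{proof}

\section{Extension to Submodular Chores}\label{sec:sub}

Lemma~\ref{lem:cover} does not refer to routes, and it applies to other costs as well. Let $c_1,\dots,c_n$ be arbitrary monotone submodular functions on a set $M$ of chores, with $c_i(\varnothing)=0$. A \emph{branch decomposition} is a tree $D$ of maximum degree at most three whose leaves are the chores. Each edge of $D$ splits $M$ into two sets $K$ and $M\setminus K$. Define
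\[
\delta_i=\max\bigl(c_i(K)+c_i(M\setminus K)-c_i(M)\bigr),
\]
where the maximum is over the edges of $D$. We say that $D$ has \emph{width at most $\kappa$} if $\delta_i\le\kappa\cdot\MMS_i$ for all $i$. For additive costs, every decomposition has width $0$.

\begin{theorem}\label{thm:sub}
Monotone submodular chores with a branch decomposition of width at most $\kappa$ have an allocation that is EF1 and $(6\kappa+3)$-MMS.
\end{theorem}
\begin{proof}
Root $D$ and list the chores in preorder. Given an interval partition $(S_1,\dots,S_n)$, define the subtrees $R_j$ and the function $z$ as in the proof of Lemma~\ref{lem:order}, with each chore assigned to its own leaf. At most $n-2$ nodes have $z(p)>0$. Delete all edges incident with them, of which there are at most $3n$.

Each resulting component is either a single node or a subtree on which $z$ vanishes. In the second case it meets exactly two of the $R_j$, by~\eqref{eq:count}. In both cases its set $C$ of chores meets at most two of the intervals. Monotonicity and subadditivity give $\sum_jc_i(S_j)\le2\sum_Cc_i(C)$.

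Now delete the edges one at a time. Deleting the edge with sides $K$ and $M\setminus K$ splits the chore set $P$ of one component into $P\cap K$ and $P\setminus K$. For disjoint sets $U$ and $W$, submodularity implies that $c_i(U)+c_i(W)-c_i(U\cup W)$ is nondecreasing in both $U$ and $W$. So the sum of the costs of the components grows by
\[
c_i(P\cap K)+c_i(P\setminus K)-c_i(P)\le c_i(K)+c_i(M\setminus K)-c_i(M)\le\delta_i .
\]
Hence $\sum_jc_i(S_j)\le2c_i(M)+6n\delta_i\le(6\kappa+2)n\cdot\MMS_i$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

Linear dependence on $\kappa$ is necessary. In the instance of~\cite{LWZ}, the chores are the vectors in $[n]^n$, and $c_i(S)$ counts the distinct $i$-th coordinates in $S$. All minimax shares equal $1$, every decomposition has width at most $n$, and in every allocation some agent pays $n$.

\section{Conclusions and Future Work}

For heterogeneous agents on arbitrary networks, we determined the best MMS guarantee in terms of treewidth up to an additive constant, and in terms of treewidth and heterogeneity together up to a constant factor. Bounding either parameter gives a guarantee that does not depend on the number of agents or orders.

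Three questions remain. Theorem~\ref{thm:ef1} is an existence result, and we do not know how to find an EF1 and $O(w)$-MMS allocation in polynomial time. We also do not know whether the $O(\log\beta)$ guarantee is compatible with EF1. Finally, our bounds leave the leading constant of $\rho(\infty,\beta)/\ln\beta$ between $1$ and $2$.

\end{document}
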